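\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}
\title[Effective Shafarevich bounds in dimension $4$]{Effective Shafarevich bounds for abelian fourfolds and their theta divisors}
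\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theta divisor of a principally polarized abelian fourfold is singular exactly when a theta constant vanishes or the fourfold is a limit of Jacobians. We bound the Faltings height of every principally polarized abelian fourfold over a number field, effectively and polynomially, in terms of the primes of bad reduction and the primes at which a new degeneration of one of these two kinds occurs. In particular, we prove the effective Shafarevich conjecture for the canonically polarized threefolds that are theta divisors. The proof extracts unit equations from the Schottky form, both on and off the Jacobian locus.
\end{abstract}

\maketitle

\section*{Introduction}
Faltings \cite{faltings} proved that there are only finitely many principally polarized abelian varieties of given dimension over a number field $K$ with good reduction outside a finite set of primes $S$. The effective Shafarevich conjecture asks for a computable bound on their heights, and the same question can be asked for any class of canonically polarized varieties. In this paper, we answer it for the smooth theta divisors of abelian fourfolds (Corollary \ref{corthreefold}). This is a consequence of a bound that applies to all principally polarized abelian fourfolds $A$. Say that $A$ has \emph{theta-good reduction} at an odd prime if it has good reduction, no additional theta constant vanishes on the reduction, and the reduction is a limit of Jacobians only if $A$ is. We show that if $A$ has theta-good reduction at the odd primes outside $S$, then
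$$
h_F(A)\le \left((2d)^{d}\,|D_K|\,N_S^{\log 2d}\right)^{c}
$$
(Theorem \ref{mainthm}). Here $d$ and $D_K$ are the degree and discriminant of $K$, $N_S$ is the product of the norms of the primes in $S$, and $c$ is an effectively computable absolute constant.

We emphasize that we do not prove the effective Shafarevich conjecture for abelian fourfolds under the hypothesis of good reduction alone. The set $S$ must also contain the primes at which the theta divisor degenerates. For a smooth theta divisor, viewed as a threefold in its own right, these are primes of bad reduction, so in that case no extra hypothesis remains.

In full generality the conjecture would make Mordell's conjecture effective (R\'emond \cite{remond}), and few cases are known. Linear forms in logarithms give it for elliptic curves (Coates \cite{coates}, over $\bQ$), for hyperelliptic curves (von K\"anel \cite{vk1}), and for cyclic covers of $\bP^1$ of prime degree (de Jong--R\'emond \cite{djr}). For these curves the cross ratios of the branch points solve a unit equation $x+y=1$, and the hypothesis is good reduction of the curve and not merely of its Jacobian. Modularity gives the conjecture for abelian varieties of $\GL_2$-type over $\bQ$ (von K\"anel \cite{vk2}). For abelian surfaces, Le Fourn \cite{lefourn} applied Runge's method to theta constants, and his use of the primes at which a theta constant vanishes is the closest precedent for our hypothesis. The finiteness theorems of Javanpeykar--Loughran \cite{jl} for complete intersections of level one, and of Lawrence--Sawin \cite{ls} for hypersurfaces in a fixed abelian variety, do not give height bounds in general.

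A general abelian fourfold has no extra endomorphisms and is not a Jacobian, so neither modularity nor branch points are available. We follow instead the strategy of combining modular units with Baker's method, used for modular curves by Kubert--Lang \cite{kl} and Bilu \cite{bilu}. In higher dimension the difficulty is to find linear relations with only three terms among the units. Schottky's relation $\sqrt P\pm\sqrt Q\pm\sqrt R=0$, where $P,Q,R$ are products of eight theta constants, is of this kind, but it holds only on the Jacobian locus. Our main observation is that its failure is just as useful. By a theorem of Igusa, the product of the four expressions $\sqrt P\pm\sqrt Q\pm\sqrt R$ vanishes nowhere else. Away from the Jacobian locus all four are therefore units, and they satisfy evident three term relations. A counting argument for quadratic forms over $\bF_2$ then shows that, whichever theta constants vanish on $A$, enough of these relations survive to control the height.

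\subsection*{Outline}
In section \ref{sectprelim} we collect the identities among theta constants that we need. In section \ref{sectgopel} we show that every fourfold has a period matrix at which sixteen specific theta constants are non-zero (Proposition \ref{propadmissible}). Reduction modulo primes is discussed in section \ref{sectreduction}, and the unit equations are constructed in section \ref{sectunits} (Proposition \ref{propunits}). The main result is proved in section \ref{sectmain}, where we also show that the fundamental group of the moduli space of smooth theta divisors virtually surjects onto a non-abelian free group.

\subsection*{Notation and conventions}
We abbreviate principally polarized abelian variety to \emph{ppav}. A ppav is a \emph{Jacobian} if, over an algebraic closure, it is the polarized Jacobian of a stable curve of compact type. Number fields are subfields of $\overline\bQ\subset\bC$, and primes are finite primes. We write $h$ for the absolute logarithmic Weil height of an algebraic number or a point of projective space, and $h_F$ for the stable Faltings height. The letters $c,c_1,c_2,\dots$ denote effectively computable positive absolute constants. For a number field $K$ of degree $d$ and a finite set $S$ of primes of $K$, we set
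$$
N_S=\prod_{\fp\in S}N\fp,\qquad B(K,S)=(2d)^d\,|D_K|\,N_S^{\log 2d}.
$$

\section{Preliminaries on theta constants and the Schottky form}\label{sectprelim}
In this section we work over $\bC$. Our reference for theta functions is Igusa \cite{igusabook}.

\subsection{Theta constants}\label{secttheta}
For $\tau$ in the Siegel space $\bH_g$, let $A_\tau=\bC^g/(\bZ^g+\tau\bZ^g)$ with its principal polarization. For $m=(\ep,\delta)\in\bZ^g\times\bZ^g$, set
$$
\theta_m(\tau)=\theta[\ep;\delta](\tau)=\sum_{n\in\bZ^g+\ep/2}\exp\left(\pi i\,{}^t n\tau n+\pi i\, n\cdot\delta\right).
$$
Changing $m$ modulo $2$ changes $\theta_m$ at most by a sign, and does not change it if $\ep=0$ or $\delta=0$ throughout. We normally take the entries of $m$ in $\{0,1\}$. The characteristic $m$ is \emph{even} if $\ep\cdot\delta$ is even; otherwise $\theta_m\equiv0$. By a \emph{theta constant} we always mean an even one. There are $136$ for $g=4$. We will use the following standard facts.
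\begin{itemize}
\item[i)] The group $\Sp(2g,\bZ)$ permutes the $\theta_m^2$, viewed as forms of weight one, up to roots of unity. Its action on characteristics is its natural action on the quadratic forms on $\bF_2^{2g}$ whose polar form is the symplectic form. The even characteristics correspond to the forms of Arf invariant $0$, and are permuted transitively. The $2^g$ characteristics $(0,\delta)$ correspond to the forms that vanish on a certain Lagrangian subspace.
\item[ii)] Each product $\theta_m\theta_{m'}$ is a modular form of weight one for the principal congruence subgroup $\Gamma(8)$, with integral Fourier coefficients.
\item[iii)] If a theta constant vanishes at $\tau$, then the theta divisor of $A_\tau$ is singular.
\end{itemize}
We also need the duplication formulas
\begin{align}
\theta[0;\delta](\tau)&=\sum_{\sigma\in\{0,1\}^g}(-1)^{\sigma\cdot\delta}\,\theta[\sigma;0](4\tau),\label{dup1}\\
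\theta[\ep;\delta](2\tau)^2&=\sum_{\sigma\in\{0,1\}^g}(-1)^{\sigma\cdot\delta}\,\theta[\sigma;0](4\tau)\,\theta[\sigma+\ep;0](4\tau),\label{dup2}
\end{align}
the second for $(\ep,\delta)$ even.

\subsection{The Schottky form}
From now on $g=4$. For $0\ne\ep\in\{0,1\}^4$, define
$$
P_\ep=\prod_{\ep\cdot\delta\text{ even}}\theta[0;\delta],\qquad
Q_\ep=\prod_{\ep\cdot\delta\text{ odd}}\theta[0;\delta],\qquad
R_\ep=\pm\prod_{\ep\cdot\delta\text{ even}}\theta[\ep;\delta],
$$
where $\delta$ runs over $\{0,1\}^4$. Each product has eight factors, and so is a modular form of weight $4$ for $\Gamma(8)$ with integral Fourier coefficients. For $e=(1,0,0,0)$ we take the sign in $R_e$ to be $+$. The other signs are fixed in Lemma \ref{lemconj}. The \emph{Schottky form} is
$$
J=P_e^2+Q_e^2+R_e^2-2P_eQ_e-2P_eR_e-2Q_eR_e .
$$

\begin{theorem}[{Schottky, Igusa \cite{igusa1,igusa2}; see also Freitag \cite{freitag}}]\label{thmigusa}
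The function $J$ is a non-zero modular form of weight $8$ for $\Sp(8,\bZ)$, and $J(\tau)=0$ if and only if $A_\tau$ is a Jacobian.
\end{theorem}

\begin{lemma}\label{lemconj}
For every $\ep\neq0$, the sign in $R_\ep$ can be chosen so that
$$
J=P_\ep^2+Q_\ep^2+R_\ep^2-2P_\ep Q_\ep-2P_\ep R_\ep-2Q_\ep R_\ep .
$$
Consequently, if $P_\ep(\tau)\ne0$, and $\beta$ and $\gamma$ are square roots of $(Q_\ep/P_\ep)(\tau)$ and $(R_\ep/P_\ep)(\tau)$, then
\begin{equation}\label{heron}
(J/P_\ep^2)(\tau)=(1+\beta+\gamma)(1-\beta-\gamma)(1+\beta-\gamma)(1-\beta+\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Choose $U\in\GL(4,\bZ)$ with $Ue=\ep$. The defining series gives
$$
\theta[\ep';\delta]({}^tU\tau U)=\theta[U\ep';{}^tU^{-1}\delta](\tau),
$$
and $\ep\cdot{}^tU^{-1}\delta=e\cdot\delta$. Thus the substitution $\tau\mapsto{}^tU\tau U$ carries $P_e,Q_e,R_e$ to $P_\ep,Q_\ep,\pm R_\ep$. It fixes $J$ by Theorem \ref{thmigusa}. For \eqref{heron}, note that the right hand side is
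$$
\left(1-(\beta+\gamma)^2\right)\left(1-(\beta-\gamma)^2\right)=1-2\beta^2-2\gamma^2+(\beta^2-\gamma^2)^2. \qedhere
$$
\end{proof}

The fifteen ratios $Q_\ep/P_\ep$ determine the ratios of the sixteen constants $\theta[0;\delta]$ up to roots of unity:

\begin{lemma}\label{leminversion}
For $0\ne\delta\in\{0,1\}^4$ we have
$$
\left(\frac{\theta[0;\delta]}{\theta[0;0]}\right)^8=\prod_{\ep\cdot\delta\text{ odd}}\frac{Q_\ep}{P_\ep}.
$$
\end{lemma}

\begin{proof}
The exponent of $\theta[0;\delta']$ on the right is
$$
-\sum_{\ep\cdot\delta\text{ odd}}(-1)^{\ep\cdot\delta'}=\frac12\sum_{\ep\in\{0,1\}^4}\left((-1)^{\ep\cdot(\delta+\delta')}-(-1)^{\ep\cdot\delta'}\right).
$$
This is $8$ if $\delta'=\delta$, $-8$ if $\delta'=0$, and $0$ otherwise.
\end{proof}

\section{Admissible period matrices}\label{sectgopel}
Call $\tau\in\bH_4$ \emph{admissible} if $\theta[0;\delta](\tau)\neq0$ for all $\delta$. This is the condition needed to use the identities above. Here we show that it can always be arranged.

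\subsection{Quadratic forms and Lagrangian subspaces}
Recall that $\bF_2^8$ has $3\cdot5\cdot9\cdot17=2295$ Lagrangian subspaces. A non-degenerate quadratic form of Arf invariant $0$ on $\bF_2^{2g}$ vanishes on exactly $\prod_{i=0}^{g-1}(2^i+1)$ Lagrangian subspaces. For $g=4,3,2$ these numbers are $270$, $30$ and $6$.

\begin{lemma}\label{lemcount}
Let $q_1,\dots,q_k$, with $k\le10$, be quadratic forms of Arf invariant $0$ on $\bF_2^8$ whose polar form is the symplectic form. Then there is a Lagrangian subspace on which no $q_i$ vanishes identically.
\end{lemma}

\begin{proof}
We may assume that $k=10$ and that the forms are distinct. Let $\Lambda_i$ be the set of Lagrangian subspaces on which $q_i$ vanishes, so that $|\Lambda_i|=270$.

For $j\neq i$, write $q_j=q_i+\langle v_j,\cdot\rangle$ with $v_j\ne0$. The Arf invariants of $q_i$ and $q_j$ differ by $q_i(v_j)$, so $q_i(v_j)=0$. A member of $\Lambda_i$ lies in $\Lambda_j$ if and only if it contains $v_j$. Passing to $v_j^\perp/\langle v_j\rangle$, on which $q_i$ induces a form of Arf invariant $0$, we get $|\Lambda_i\cap\Lambda_j|=30$. For three distinct indices, a member of $\Lambda_i\cap\Lambda_j\cap\Lambda_l$ contains the plane $\langle v_j,v_l\rangle$. There are $6$ such members if $q_i$ vanishes on this plane, and none otherwise.

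It follows that $|\Lambda_i\setminus(\Lambda_1\cup\Lambda_2)|\le270-60+6=216$ for $i\ge3$. Hence
$$
|\Lambda_1\cup\dots\cup\Lambda_{10}|\le 270+240+8\cdot216=2238<2295. \qedhere
$$
\end{proof}

\subsection{Existence of admissible period matrices}
The bound ten in the lemma matches the following result.

\begin{theorem}[{Debarre \cite{debarre}}]\label{thmdebarre}
An indecomposable complex ppav of dimension four has at most ten vanishing theta constants.
\end{theorem}

\begin{proposition}\label{propadmissible}
Every complex ppav of dimension four is isomorphic to $A_\tau$ for an admissible $\tau$.
\end{proposition}

\begin{proof}
Suppose first that the ppav is indecomposable. By Theorem \ref{thmdebarre} and Lemma \ref{lemcount}, there is a Lagrangian subspace such that the sixteen quadratic forms vanishing on it all correspond to non-zero theta constants. Since $\Sp(8,\bZ)$ acts transitively on the Lagrangian subspaces of $\bF_2^8$, \S\ref{secttheta} i) lets us move these sixteen characteristics to the characteristics $(0,\delta)$.

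Otherwise the ppav is a product of Jacobians of smooth curves of genus at most three. Such a factor has no vanishing theta constant unless the curve is hyperelliptic of genus three, and then it has exactly one. In that case, by transitivity on even characteristics, we can choose the period matrix of the factor so that the vanishing characteristic has $\ep\neq0$. Let $\tau$ be the resulting block diagonal matrix. Each $\theta[0;\delta](\tau)$ is a product of theta constants of the factors with $\ep=0$, and so is non-zero.
\end{proof}

\section{Reduction of theta divisors}\label{sectreduction}
In this section we relate the vanishing of $\theta_m$ and $J$ modulo a prime to the geometry of the reduction, and we make our hypothesis precise.

\subsection{Integral modular forms}
Let $O=\bZ[1/2,e^{2\pi i/8}]$. Let $\calA$ be the moduli scheme over $O$ of four-dimensional ppavs with symplectic level $8$ structure, and let $\omega$ be the determinant of the Hodge bundle. We use the following results of Faltings--Chai \cite[Ch. IV, V]{fc}. The scheme $\calA$ is smooth over $O$, with geometrically irreducible fibers. A modular form of weight $k$ for $\Gamma(8)$ with Fourier coefficients in $O$ defines a section of $\omega^{\otimes k}$ on $\calA$. This section vanishes identically on the fiber over a prime of $O$ if and only if all the Fourier coefficients lie in that prime.

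In particular, $\theta_m^2$, $P_\ep$, $Q_\ep$, $R_\ep$ and $J$ are sections on $\calA$, and the identities among them hold on $\calA$. Let $\nu\geq 1$ be the greatest common divisor of the Fourier coefficients of $J$. It divides any non-zero coefficient, and so is effectively bounded.

\begin{lemma}\label{lemspecial}
Let $x$ be a geometric point of $\calA$ of characteristic $p>2$, and let $A_x$ be the corresponding ppav.
\begin{enumerate}
\item If $p\nmid\nu$ and $J(x)=0$, then $A_x$ is a Jacobian.
\item If $A_x$ is a Jacobian, or if $\theta_m^2(x)=0$ for some even $m$, then the theta divisor of $A_x$ is singular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be a section of a power of $\omega$ that vanishes at $x$, but not on the whole fiber through $x$. A component of its zero locus through $x$ has codimension one in $\calA$. It cannot lie in the fiber, since the fiber is irreducible of codimension one. So $x$ is a specialization of a zero of $\Phi$ in characteristic zero.

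This applies to $J$ when $p\nmid\nu$. The Jacobians form a closed subset of $\calA$, because the Torelli morphism is proper on curves of compact type. Thus (1) follows from Theorem \ref{thmigusa}.

It also applies to $\theta_m^2$. Indeed, the non-zero Fourier coefficients of $\theta_m$ are $1$ and $\pm2$, and formal Fourier series over a field form an integral domain. The ppavs with singular theta divisor form a closed subset of $\calA$, since the theta divisors form a proper flat family locally in the \'etale topology. By \S\ref{secttheta} iii), this subset contains the zeros of $\theta_m^2$. It also contains the Jacobians of smooth complex curves of genus four, by Riemann's singularity theorem and the existence of a $g^1_3$. Every stable curve is a specialization of a smooth curve in characteristic zero, so it contains all Jacobians. This proves (2).
\end{proof}

\subsection{Theta-good reduction}
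Let $A$ be a four-dimensional ppav over a number field $K$, and choose a symplectic level $8$ structure on $A_{\overline\bQ}$. If $A$ has good reduction at an odd prime $\fp$, then the resulting point of $\calA(\overline\bQ)$ has a reduction at each prime $\fP$ of $\overline\bQ$ above $\fp$.

\begin{definition}\label{defgood}
We say that $A$ has \emph{theta-good reduction} at an odd prime $\fp$ if it has good reduction at $\fp$ and, for every $\fP$ above $\fp$,
\begin{itemize}
\item[(a)] each $\theta_m^2$ that is non-zero on $A$ is non-zero on the reduction, and
\item[(b)] if $A$ is not a Jacobian, then neither is the reduction.
\end{itemize}
\end{definition}

By \S\ref{secttheta} i), this does not depend on the level structure. Every $A$ has theta-good reduction at all but finitely many primes. The two conditions correspond to the two components of the locus of complex fourfolds with singular theta divisor (Beauville \cite{beauville}). Lemma \ref{lemspecial}(2) gives:

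\begin{corollary}\label{corsmooth}
If $A$ has good reduction at an odd prime $\fp$, and the reduction has a smooth theta divisor, then $A$ has theta-good reduction at $\fp$. \qed
\end{corollary}

\subsection{Theta divisors as abstract threefolds}
Call a smooth projective threefold $X$ over $K$ a \emph{theta threefold} if $X_{\overline\bQ}$ is isomorphic to the theta divisor of a ppav. Its canonical bundle is ample by adjunction. By the Lefschetz theorem, the ppav is the Albanese variety of $X_{\overline\bQ}$. Thus $X$ embeds in its Albanese torsor as a divisor, and the class of this divisor defines a principal polarization on $\Alb X$ over $K$. As usual for canonically polarized varieties, $X$ has \emph{good reduction} at $\fp$ if it has a smooth projective model over $\calO_{K,\fp}$ with relatively ample canonical bundle.

\begin{proposition}\label{propabstract}
If a theta threefold $X$ has good reduction at an odd prime $\fp$, then $\Alb X$ has theta-good reduction at $\fp$.
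\end{proposition}

\begin{proof}
The first $\ell$-adic cohomology of $X_{\overline\bQ}$ is unramified at $\fp$ for $\fp\nmid\ell$, so $\Alb X$ has good reduction by the N\'eron--Ogg--Shafarevich criterion. Pass to the strict henselization of $\calO_{K,\fp}$. Let $\calX$ be the model of $X$, and let $\calB$ be the abelian scheme extending $\Alb X$. A section of $\calX$ gives an embedding of generic fibers, which extends to a morphism $f:\calX\to\calB$ by the N\'eron mapping property.

The image $\Theta$ of $f$ is a relative Cartier divisor, and its special fiber $\Theta_0$ is a theta divisor of the reduction. Now $\Theta_0$ is reduced: if it contained $2D$ for an effective divisor $D\neq0$, the theorem of the square would make it move in its linear system. So $\Theta$ is regular in codimension one. Being a divisor in a regular scheme, it is normal.

By adjunction, $f^*\calO_\calB(\Theta)$ agrees with the relative canonical bundle of $\calX$ on the generic fiber. The special fiber of $\calX$ is an irreducible principal divisor, so they agree on $\calX$. Hence $f^*\calO_\calB(\Theta)$ is ample, and $\calX\to\Theta$ is finite and birational, thus an isomorphism. So $\Theta_0$ is smooth, and Corollary \ref{corsmooth} applies.
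\end{proof}

\section{Unit equations from the Schottky form}\label{sectunits}
Let $M$ be a number field and $T$ a finite set of primes of $M$. An element $x\in M$ is an \emph{exceptional $T$-unit} if $x$ and $1-x$ are both $T$-units. We now produce exceptional units from a fourfold with theta-good reduction.

Fix a four-dimensional ppav $A$ over $K$ with theta-good reduction at all odd primes outside $S$. Let $S'$ be the union of $S$ and the set of primes dividing $2\nu$. Using Proposition \ref{propadmissible}, fix an admissible $\tau$ and an isomorphism $A_\bC\cong A_\tau$. Set $n_0=4\,|\GL(8,\bZ/8\bZ)|$.

\begin{proposition}\label{propunits}
Let $0\neq\ep\in\{0,1\}^4$, and let $\beta$ be a square root of $(Q_\ep/P_\ep)(\tau)$. There is an extension $M/K$ of degree at most $n_0$, unramified at the primes outside $S'$, such that one of the following holds, with $T$ the set of primes of $M$ above $S'$:
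\begin{enumerate}
\item $\beta=x+y-1$, where $x$ and $y$ are exceptional $T$-units;
\item $\beta=\pm x$, where $x$ is an exceptional $T$-unit;
\item $\beta=\pm1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The field $L=K(A[8])$ contains the eighth roots of unity, has degree at most $n_0/4$ over $K$, and is unramified at the primes outside $S'$. The isomorphism $A_\bC\cong A_\tau$ defines a level $8$ structure over $L$. By good reduction, the resulting point of $\calA(L)$ extends to a point with values in $\calO_{L,\fP}$ for every prime $\fP$ of $L$ not above $S'$.

Fix such a $\fP$ and trivialize $\omega$ over $\calO_{L,\fP}$. The values of our modular forms then lie in $\calO_{L,\fP}$. By Definition \ref{defgood}(a), the value of each $\theta_m^2$ is zero or a unit. The same holds for $P_\ep$, $Q_\ep$ and $R_\ep$, since their squares are products of the $\theta_m^2$. The values of $P_\ep$ and $Q_\ep$ are non-zero because $\tau$ is admissible. The value of $J$ is also zero or a unit. Indeed, if it is non-zero then $A$ is not a Jacobian, so neither is the reduction by Definition \ref{defgood}(b), and Lemma \ref{lemspecial}(1) applies.

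We conclude that the elements
$$
(Q_\ep/P_\ep)(\tau),\qquad (R_\ep/P_\ep)(\tau),\qquad (J/P_\ep^2)(\tau)
$$
lie in $L$, that the first is a unit outside $S'$, and that each of the other two is zero or a unit outside $S'$. Let $\gamma$ be a square root of the second, and put $M=L(\beta,\gamma)$. Since $S'$ contains the primes above $2$, the extension $M/K$ is unramified at the primes outside $S'$. Its degree is at most $n_0$.

Suppose that $J(\tau)\ne0$. The four factors on the right of \eqref{heron} are $T$-integers whose product is a $T$-unit, so each is a $T$-unit. Set
$$
x=\frac{1+\beta+\gamma}2,\qquad y=\frac{1+\beta-\gamma}2 .
$$
The four factors are then $2x$, $2(1-x)$, $2y$ and $2(1-y)$. As $2$ is a $T$-unit, $x$ and $y$ are exceptional $T$-units, and (1) holds.

Suppose that $J(\tau)=0$. Then \eqref{heron} gives $\pm\beta\pm\gamma=1$ for some choice of signs. If $\gamma\neq0$, both terms are $T$-units, and (2) holds. If $\gamma=0$, then (3) holds.
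\end{proof}

\section{The height bound}\label{sectmain}
In this section we combine Proposition \ref{propunits} with two known estimates, one for exceptional units and one comparing theta heights with Faltings heights.

\subsection{A review of two height estimates}
We state both results in a weaker form than the sources, which give explicit constants.

\begin{theorem}[{Gy\H ory--Yu \cite[Thm. 1]{gy}}]\label{thmgy}
Let $M$ be a number field of degree $n$ and $T$ a finite set of primes of $M$. Let $s$ be the sum of $|T|$ and the number of infinite places, and let $\operatorname{Reg}_T$ be the regulator of the group of $T$-units. Every exceptional $T$-unit $x$ satisfies
$$
h(x)\le(2sn)^{c_1s}\,N_T\,\max(1,\operatorname{Reg}_T)^2 .
$$
\end{theorem}

The regulator is controlled by the standard inequality (see \cite[Ch. 1]{eg})
\begin{equation}\label{regulator}
\operatorname{Reg}_T\le|D_M|^{1/2}\max(1,\log|D_M|)^{n-1}\prod_{\fP\in T}\log N\fP .
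\end{equation}

\begin{theorem}[{Bost--David, Pazuki \cite{pazuki}}]\label{thmpazuki}
Let $\tau\in\bH_4$ be such that $A_\tau$ is defined over $\overline\bQ$. Then the point $\theta(\tau)=(\theta_m(\tau))_m\in\bP^{135}$ is algebraic, and
$$
h_F(A_\tau)\le c_2\left(h(\theta(\tau))+1\right).
$$
\end{theorem}

We first express Theorem \ref{thmgy} in terms of $K$ and $S$.

\begin{lemma}\label{lembound}
Let $M/K$ be an extension of degree at most $n_0$, unramified at the primes outside $S'$, and let $T$ be the set of primes above $S'$. Every exceptional $T$-unit has height at most $B(K,S)^{c_3}$.
\end{lemma}

\begin{proof}
Call a quantity \emph{bounded} if it is at most an effectively computable absolute power of $B(K,S)$. Since $B(K,S)\ge 2^d$, the $d$-th power of any fixed constant is bounded. So $N_{S'}\le(2\nu)^dN_S$ is bounded, and so is $N_T\le N_{S'}^{n_0}$.

Put $t=|S'|$. We have $|S|\le\log_2N_S$, so that $(2d)^{|S|}\le N_S^{\log_2(2d)}$, and $t\le|S|+2\nu d$. Hence $(2d)^t$ is bounded. At most $d$ primes of $K$ lie above each rational prime, so the $j$-th smallest norm of a prime in $S'$ is at least $j/d$. Thus $t!\le d^tN_{S'}$, and $t^t\le 3^tt!$ is bounded. Since $n\le n_0d$ and $s\le2n_0\max(t,d)$, it follows that $(2sn)^s$ is bounded.

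A prime $\fP$ of $M$ with ramification index $r$ over $K$ occurs in the different of $M/K$ with exponent at most $r-1+v_\fP(r)$. So the different divides $n_0!\prod_{\fp\in S'}\fp\calO_M$, and
$$
|D_M|\le|D_K|^{n_0}(n_0!)^{n_0d}N_{S'}^{n_0}
$$
is bounded. Finally $\max(1,\log|D_M|)^{n}\le n^n|D_M|$, so $\operatorname{Reg}_T$ is bounded by \eqref{regulator}. Theorem \ref{thmgy} gives the claim.
\end{proof}

\subsection{The main result for abelian fourfolds}
We can now prove the bound announced in the introduction.

\begin{theorem}\label{mainthm}
There is an effectively computable absolute constant $c$ with the following property. Let $K$ be a number field of degree $d$, let $S$ be a finite set of primes of $K$, and let $A$ be a principally polarized abelian fourfold over $K$ with theta-good reduction at every odd prime outside $S$. Then
$$
h_F(A)\le\left((2d)^d\,|D_K|\,N_S^{\log 2d}\right)^{c}.
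$$
In particular, this holds if at every prime outside $S$ the fourfold $A$ has good reduction and the reduction has a smooth theta divisor.
\end{theorem}

\begin{proof}
Keep the notation of section \ref{sectunits}, and put $H=B(K,S)^{c_3}$. In each of the three cases of Proposition \ref{propunits}, Lemma \ref{lembound} gives $h(\beta)\le2H+\log3$. Thus
$$
h\left((Q_\ep/P_\ep)(\tau)\right)\le4H+2\log3\qquad\text{for all }\ep\ne0.
$$
The product in Lemma \ref{leminversion} has eight factors, so each of the fifteen ratios $\theta[0;\delta](\tau)/\theta[0;0](\tau)$ with $\delta\neq0$ is algebraic of height at most $4H+2\log 3$. Therefore the point $u=(\theta[0;\delta](\tau))_\delta\in\bP^{15}$ satisfies
$$
h(u)\le60H+30\log3 .
$$

Next we pass to $2\tau$. Inverting \eqref{dup1}, we obtain the point $u'=(\theta[\sigma;0](4\tau))_\sigma$ from $u$ by a $16\times16$ matrix with entries $\pm1$. So $h(u')\le h(u)+\log16$. By \eqref{dup2}, the squares of the coordinates of $\theta(2\tau)$ are signed sums of sixteen quadratic monomials in the coordinates of $u'$. Hence $2h(\theta(2\tau))\le2h(u')+\log16$, and
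$$
h(\theta(2\tau))\le60H+38 .
$$

Multiplication by $2$ on $\bC^4$ induces an isogeny $A_\tau\to A_{2\tau}$ of degree $16$. So $A_{2\tau}$ is defined over $\overline\bQ$. The Faltings heights of isogenous abelian varieties differ by at most half the logarithm of the degree (Faltings \cite{faltings}, Raynaud \cite{raynaud}). With Theorem \ref{thmpazuki}, we get
$$
h_F(A)\le h_F(A_{2\tau})+\log4\le c_2(60H+39)+\log4 .
$$
As $B(K,S)\ge2$, this proves the bound. The last assertion follows from Corollary \ref{corsmooth}.
\end{proof}

A theta threefold is determined over $\overline\bQ$ by its polarized Albanese variety, and the Faltings height of the latter is the natural height on the moduli space. Combining Theorem \ref{mainthm} with Proposition \ref{propabstract}, we obtain the effective Shafarevich conjecture for this class.

\begin{corollary}\label{corthreefold}
If $X$ is a theta threefold over $K$ with good reduction outside $S$, then $h_F(\Alb X)\le B(K,S)^c$. \qed
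\end{corollary}

We end with the geometric counterpart of the unit equations. The orbifold fundamental group of the full moduli space of complex ppavs of dimension four is $\Sp(8,\bZ)$, which has property (T). Removing the singular theta divisors changes this completely.

\begin{corollary}\label{corlarge}
The orbifold fundamental group of the moduli space of complex ppavs of dimension four with smooth theta divisor has a subgroup of finite index that surjects onto a non-abelian free group.
\end{corollary}

\begin{proof}
Let $W\subset\calA(\bC)$ be the locus where the theta divisor is smooth. It is a connected finite orbifold cover of the moduli space in question, and neither $J$ nor any theta constant vanishes on it. Let $W'\to W$ be a connected finite \'etale cover on which all the units $Q_\ep/P_\ep$ and $R_\ep/P_\ep$ have square roots $\beta_\ep$ and $\gamma_\ep$. By \eqref{heron}, the functions $(1+\beta_\ep\pm\gamma_\ep)/2$ are morphisms $W'\to\bP^1\setminus\{0,1,\infty\}$.

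If they were all constant, then by Lemma \ref{leminversion} the $\theta[0;\delta]$ would be proportional to one another, which their Fourier expansions rule out. So one of them is dominant. A dominant morphism of smooth connected complex varieties induces a map of fundamental groups whose image has finite index. A subgroup of finite index in the free group $\pi_1(\bP^1\setminus\{0,1,\infty\})$ is free and non-abelian, and the result follows.
\end{proof}

\end{document}
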